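# Restarts subject to an unknown metric: adapting to a diagonal scaling squares the complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Restart schemes attain optimal rates under approximate sharpness without knowing the sharpness constants. They do need the metric in which sharpness and smoothness hold. We determine the cost of not knowing this metric when it is a weighted Euclidean one, that is, when the problem is well conditioned after an unknown rescaling of its coordinates. If $K$ oracle calls are optimal when the metric is given, then $K^2$ calls are optimal when it is not, up to logarithmic factors. This holds for every Hölder smoothness exponent and every sharpness exponent. The upper bound is attained by a deterministic, parameter-free restart scheme whose cost depends on the dimension only through logarithms. The lower bound applies to all randomized first-order methods. In particular, on smooth strongly convex problems one can match gradient descent with the best diagonal preconditioner, but one cannot match its accelerated version.

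**Mathematics Subject Classification:** 65K05, 68Q25, 90C25, 90C60

## 1 Introduction

The speed of a first-order method depends on a few scalar constants, which describe smoothness and growth, and on the metric in which these are measured. Restart schemes have removed the need to know the constants. Adcock, Colbrook and Neyra-Nesterenko [1] showed that all constants in an approximate sharpness condition can be searched for at little cost, and later work has reduced this cost further [11, 23].

These results take the metric as given. Here we treat it as unknown, and show that the price of adapting to it is a square.

### 1.1 The problem

We minimize a convex function $f:\mathbb R^n\to\mathbb R$ with minimizer $\hat x$ and minimum $\hat f$. An oracle returns $f(x)$ and a subgradient, written $\nabla f(x)$. We are given a point $x_0$ and a bound $\epsilon_0\ge f(x_0)-\hat f$. For *unknown* weights $w_i>0$, set
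$$\|x\|^2=\sum_i w_i^2x_i^2,\qquad \|g\|_*^2=\sum_i g_i^2/w_i^2 .$$
We assume Hölder smoothness with exponent $\nu\in[0,1]$:
$$\|g-g'\|_*\le\|x-x'\|^\nu\qquad\text{for all } g\in\partial f(x),\ g'\in\partial f(x'),\tag{1.1}$$
where $0^0=1$. Taking the Hölder constant to be one loses nothing, since $w$ can be rescaled. We also assume *approximate sharpness*:
$$\|x-\hat x\|\le\Big(\frac{f(x)-\hat f+\eta}{\alpha}\Big)^{1/\beta}\qquad\text{whenever } f(x)\le\hat f+2\epsilon_0,\tag{1.2}$$
where $\alpha>0$, $\beta\ge1+\nu$ and $\eta\ge0$. This is the condition of [1] for unconstrained problems, with distance measured to one minimizer rather than to the set of minimizers. Define
$$R_\varepsilon=(\varepsilon/\alpha)^{1/\beta},\qquad K(\varepsilon)=\big(R_\varepsilon^{1+\nu}/\varepsilon\big)^{2/(1+3\nu)}.$$
When $w$ is known, the restarted universal fast gradient method [17] reaches error $\varepsilon\ge\eta$ in $O(K(\varepsilon))$ calls, times $\log(\epsilon_0/\varepsilon)$ if $\beta=1+\nu$. This is optimal in high dimension [15]; see [1, Table 1].

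### 1.2 Motivations

Variables often come in incompatible units, and a poor choice of units can make $K(\varepsilon)$ arbitrarily large. Practical methods therefore rescale coordinates. AdaGrad [7] and Adam [13] do so as they run, and restarted linear programming solvers do so beforehand [3]. A method that is free of tuning should compete with the best rescaling. Since this involves $n$ unknown parameters, a grid search is not an option.

### 1.3 Example: diagonal preconditioning

Suppose that $D\preceq\nabla^2f\preceq\kappa D$ for an unknown positive diagonal matrix $D$. Then (1.1) and (1.2) hold with $w_i^2=\kappa D_{ii}$, $\nu=1$, $\beta=2$, $\eta=0$ and $K=\sqrt{2\kappa}$. Given $D$, gradient descent halves the error in $O(\kappa)$ steps and Nesterov's method does so in $O(\sqrt\kappa)$ steps. Without $D$, multidimensional backtracking [14] takes $O(\sqrt n\,\kappa)$ steps per halving. It is natural to ask whether the factor $\sqrt n$ can be removed, and whether acceleration can be kept. Up to logarithms, the answers are yes and no.

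### 1.4 Contributions

Throughout, $c$ and $C$ denote positive absolute constants.

**Theorem 1.1.** *Suppose that $f$ satisfies (1.1) and (1.2). Algorithm 2 is deterministic, and its only inputs are $x_0$ and $\epsilon_0$. For every $\varepsilon\in(0,\epsilon_0)$ with $\varepsilon\ge\eta$, it finds $x$ with $f(x)-\hat f\le\varepsilon$ within*
$$C\,K(\varepsilon)^2\,\log^{C}\!\big(\Lambda+K(\varepsilon)\big)\,\log(2\epsilon_0/\varepsilon)$$
*oracle calls. Here $\Lambda\ge2$ is any upper bound for $n$ and for all of $w_i^{\pm1}$, $R_\varepsilon^{\pm1}$ and $R_{\epsilon_0}^{\pm1}$.*

**Theorem 1.2.** *Let $\nu\in[0,1]$, $\beta\ge1+\nu$ and $\alpha,\varepsilon>0$ satisfy $K=K(\varepsilon)\ge C$. There is a dimension $n\le K^C$ with the following property. For every randomized algorithm that makes at most $cK^2$ oracle calls, there is a convex $f$ on which its output has error greater than $\varepsilon$ with probability at least $9/10$. This $f$ satisfies (1.1) and (1.2) with $\eta=0$, $x_0=0$, $\epsilon_0=4\varepsilon$ and weights in $[1,K]$. If $\beta=1+\nu$, then (1.2) holds for all $x$. If $\nu=1$ and $\beta=2$, then $f-\alpha\|\cdot\|^2$ is convex.*

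We add some comments.

- **The metric is the only expensive unknown.** The lower bound holds when $\nu,\alpha,\beta$ and $\eta$ are known. The upper bound uses none of them.
- **No restriction on the method.** Theorem 1.2 allows arbitrary queries, memory and computation. It therefore covers every adaptive step size rule.- **Sharpness is essential.** With only a bound on $\|x_0-\hat x\|$, no dimension-free guarantee is possible in general (Remark 3.4).
- **Logarithms.** We have not optimized the logarithmic factors. The lower bound concerns a reduction of the error by a constant factor, so it does not capture the factor $\log(\epsilon_0/\varepsilon)$.

### 1.5 Complexity bounds

The table lists the main cases, with logarithmic factors omitted and $\kappa=1/\alpha$.

| Function class | Known metric | Unknown metric |
|---|---|---|
| Lipschitz, $\beta=1$ | $\kappa^2$ | $\kappa^4$ |
| Lipschitz, $\beta>1$ | $\kappa^{2/\beta}\varepsilon^{-(2-2/\beta)}$ | $\kappa^{4/\beta}\varepsilon^{-(4-4/\beta)}$ |
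| Smooth, $\beta=2$ or strongly convex | $\sqrt\kappa$ | $\kappa$ |
| Smooth, $\beta>2$ | $\kappa^{1/\beta}\varepsilon^{-(1/2-1/\beta)}$ | $\kappa^{2/\beta}\varepsilon^{-(1-2/\beta)}$ |

### 1.6 Connections with previous work

Restarts under growth conditions go back to Nemirovskii and Nesterov [15]. Schemes for unknown constants appear in [1, 20, 21]. Wu and Grimmer [23] remove logarithmic overheads in sublinear regimes, and Jiang, Tang and Zhang [11] attain optimal rates with unknown growth and smoothness. All of these work in a fixed norm.

The closest results concern the example of Section 1.3. Besides [14], Gao, Chu, Ye and Udell [8] learn a preconditioner online and attain the rate $\kappa\log(1/\varepsilon)$ asymptotically. For linear systems, Jambulapati, Li, Musco, Sidford and Tian [10] show that Jacobi scaling gives condition number at most $\kappa^2$, which is a precursor of the square in Theorem 1.1. Our hard instances are not quadratic, so Theorem 1.2 says nothing about linear systems.

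Coordinatewise parameter-free online learning [6] competes with every weighted norm, provided a gradient bound is known for each coordinate. Online learning with neither gradient nor distance bounds is provably harder [5]. To our knowledge, neither an essentially dimension-free bound under (1.1) and (1.2), nor a lower bound ruling out acceleration in Section 1.3, was known.

Our algorithm uses scale-free and optimistic online learning [18, 19], the averaging arguments of [4, 12], a snapshot term as in Katyusha [2], and the schedule criterion of [1]. The new ingredient is a rule that lets coordinates take longer steps while sharpness controls their total size. The lower bound builds on maxima of affine functions with offsets [16], their smoothing [9], and randomly hidden chains [22]. Its new ingredient is a lock that must be opened at each link of the chain.

### 1.7 Notation and outline

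We write $A\lesssim B$ for $A\le CB$, and $\|\cdot\|_2$ for the Euclidean norm. We set
$$\omega=\frac{2\nu}{1+\nu}\in[0,1],\qquad B_\varphi(x,y)=\varphi(x)-\varphi(y)-\langle\nabla\varphi(y),x-y\rangle .$$
Sections 2 and 3 prove Theorems 1.1 and 1.2, respectively. Section 4 lists open problems. Three technical lemmas are proved in the appendix.

## 2 Restart scheme for an unknown metric

We need the following standard fact, proved in Appendix A.1.

**Lemma 2.1.** *If (1.1) holds, then $B_f(x,y)\le\|x-y\|^{1+\nu}$. Conversely, if $f$ is convex and $B_f(x,y)\le M\|x-y\|^{1+\nu}$ for all points and subgradients, then*
$$\|\nabla f(x)-\nabla f(y)\|_*\le2M^{1/(1+\nu)}B_f(x,y)^{\nu/(1+\nu)}\le2M\|x-y\|^\nu .$$

### 2.1 The algorithm

The inner method $\Gamma$ reduces the error from $4\Delta$ to $\Delta$. We describe it after translating its starting point to the origin.

Each coordinate has a radius $r_i$, which starts tiny and doubles when the coordinate keeps pushing against it. The danger is that $\|r\|$ becomes large, and we cannot evaluate this norm. Sharpness supplies a substitute, since a point with a small objective value has a small norm. We exploit this through the convex penalty
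$$\Psi(p)=\sum_{j=0}^{2J-1}4^jF(2^{-j}p),\qquad F(x)=H\big(f(x)-f(0)\big),\qquad H(y)=\int_0^y\min\{1,t_+/\Delta\}\,dt .$$
Its subgradients are computed by the chain rule from $2J$ oracle calls.

Steps are grouped into consecutive *windows* of length $\ell$. Coordinate $i$ is *saturated* in a window if $z_{t,i}\ge r_i/2$ at every step of the window, or if $z_{t,i}\le-r_i/2$ at every step.

**Algorithm 1: the inner method $\Gamma$.**
*Input:* $\Delta>0$, an even integer $\ell\ge16$, $\theta\in(0,1]$ and $J\in\mathbb N$.

Set $x_0=p_0=y=0$ and $h_0=g_0=\nabla f(0)$. For all $i$, set $r_i=2^{-J}$ and $s_i=V_i=0$. For $t=1,\dots,\ell^2$:

1. Set $\tilde s=s+h_{t-1}$ and $z_{t,i}=-r_i\tilde s_i/\sqrt{\tilde s_i^2+V_i}$, with $0/0=0$.
2. Set
$$x_t=\tfrac{16}{\ell^2}z_t+\tfrac1\ell y+\big(1-\tfrac{16}{\ell^2}-\tfrac1\ell\big)x_{t-1},\qquad p_t=\big(1-\tfrac8\ell\big)p_{t-1}+\tfrac8\ell\,\theta z_t .$$
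3. Set $g_t=\nabla f(x_t)$, $q_t=\theta\nabla\Psi(p_t)$ and $h_t=g_t+q_t$. Add $h_t$ to $s$, and add $(h_{t,i}-h_{t-1,i})^2$ to each $V_i$.
4. At the end of a window, let $y$ be the mean of its points $x_t$. For each saturated $i$ with $r_i<2^J$, double $r_i$ and reset $s_i=V_i=0$.

*Output:* the point $x_t$ with the smallest objective value.

The method makes $O(J\ell^2)$ oracle calls. It uses $O(n)$ memory and $O(n)$ arithmetic operations per call.

### 2.2 Cost analysis of the algorithm

**Proposition 2.2.** *Suppose that (1.1) holds, that $f(0)-\hat f\le4\Delta$, and that $\|x\|\le R$ whenever $f(x)\le f(0)+\Delta$. Suppose also that*
$$2^{-J}\|\mathbf 1\|\le R\le2^J\min_iw_i,\qquad \ell\ge CJ^5\big(R^{1+\nu}/\Delta\big)^{2/(1+3\nu)},\qquad \tfrac12\ell^{-\omega/2}\le\theta\le\ell^{-\omega/2}.$$
*Then the output of Algorithm 1 has error at most $\Delta$.*

These hypotheses are in force throughout this subsection. They imply $\|\hat x\|\le R$, $|\hat x_i|\le2^J$ and $\|p_t\|\le4^JR$. By convexity, $\Psi(\theta\hat x)=\Psi(0)=0$, and also $\nabla\Psi(0)=0$. Put $G^2=4\Delta^\omega$. The next lemma is proved in Appendix A.2.

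**Lemma 2.3.** *For every $e\in(0,1]$:*

(a) $\|\nabla f(x)-\nabla f(x')\|_*^2\le G^2e^\omega\big(1+B_f(x,x')/(e\Delta)\big)$;

(b) $\|\nabla\Psi(p)-\nabla\Psi(p')\|_*^2\lesssim JG^2e^\omega\big(\Psi(p')+B_\Psi(p,p')/e\big)/\Delta$;

(c) $\|p\|^2\le R^2\big(1+8\Psi(p)/\Delta\big)$ *whenever $\|p\|\le4^JR$.*

Let $\bar g_k$ be the mean of $g_t$ over window $k$, and let $k(t)$ be the window containing step $t$. We regard window $0$ as $\ell$ copies of the starting point, so that $\bar g_0=g_0$. Define
$$\mathcal V=\sum_t\|h_t-h_{t-1}\|_*^2,\qquad \mathcal W=\mathcal V+\ell^2\|g_0\|_*^2+\ell\sum_t\|g_t-\bar g_{k(t)-1}\|_*^2+\ell\sum_t\|q_t\|_*^2 .$$

**Lemma 2.4.** *If $r$ is the final vector of radii, then*
$$\sum_t\langle h_t,z_t-\hat x\rangle\lesssim\|r\|\sqrt{\mathcal V}+J^2R\sqrt{\mathcal W},\qquad \|r\|^2\le R^2+\frac{54}{\theta^2\ell}\sum_t\|p_t\|^2 .$$

*Proof.* Fix a coordinate, drop its index, and write $u=\hat x_i$. An *epoch* is a maximal sequence of windows with the same radius.

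*Step 1: one epoch.* Let $P(s,V)=\sqrt{s^2+V}$ and $\pi=\tilde s/P(\tilde s,V)$, so that $z_t=-r\pi$. Put $d=h_t-h_{t-1}$, $\sigma=\sqrt V$ and $\sigma_+=\sqrt{V+d^2}$. We claim that
$$P(\tilde s+d,V+d^2)-P(\tilde s,V)-\pi d\le6(\sigma_+-\sigma).$$
If $0<|d|\le\sigma$, concavity of the square root bounds the left side by $d^2/\sigma\le(1+\sqrt2)(\sigma_+-\sigma)$. If $|d|>\sigma$, the triangle inequality bounds it by $(1+\sqrt2)|d|\le(1+\sqrt2)^2(\sigma_+-\sigma)$. This proves the claim.

Convexity also gives $P(\tilde s,V)\le P(s,V)+\pi h_{t-1}$. Summing over an epoch with final values $s$ and $V$, we obtain
$$\sum h_t(z_t-u)\le6r\sqrt V+(|u|-r)|s|.\tag{2.1}$$
The last term is positive only if $r<|u|$, which happens in at most $2J$ epochs.

*Step 2: a persistent gradient forces doubling.* Let $\Omega^2$ be the quantity defined like $\mathcal W$ for this coordinate alone, without its weight. Thus $\mathcal W=\sum_i\Omega_i^2/w_i^2$. By the Cauchy–Schwarz inequality,
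$$\sum_{t:\,k(t)=k}|h_t-\bar g_{k-1}|\le2\Omega,\qquad \ell|\bar g_k-\bar g_{k-1}|\le\Omega,\qquad \ell|\bar g_0|\le\Omega.\tag{2.2}$$
Let $S_t$ be the sum of $h$ over the current epoch, up to and including step $t$. At step $t$ we have $|S_t-\tilde s|\le\Omega$ and $\sqrt V\le\Omega$. An unsaturated window contains a step with $\tilde s\le\sqrt V$ and a step with $\tilde s\ge-\sqrt V$. Hence it contains a step with $S_t\le2\Omega$ and a step with $S_t\ge-2\Omega$.

We claim that if $r<|u|$ in window $k$, then $\ell|\bar g_{k-1}|\le(6J+10)\Omega$. Suppose instead that $\ell\bar g_{k-1}>(6J+10)\Omega$; the other sign is symmetric. By (2.2), we have $k>6J+1$ and $\ell\bar g_{k'}>10\Omega$ for $k-1-6J\le k'\le k-1$.

Split the $6J$ windows preceding window $k$ into consecutive triples. Suppose that a triple has no saturated window. Then it lies in one epoch. By (2.2), $S_t$ increases by more than $10\Omega-6\Omega=4\Omega$ from any step of its first window to any step of its third. This contradicts the two bounds on $S_t$ above. Each triple therefore produces a doubling, so $r=2^J\ge|u|$ in window $k$. This contradiction proves the claim.

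*Step 3: summation.* In an epoch with $r<|u|$, the claim and (2.2) show that each window has $\sum|h_t|\lesssim J\Omega$. Either the epoch has one window, or its penultimate window is unsaturated. In both cases $|s|\lesssim J\Omega$ at its end.

The radii grow geometrically, so summing (2.1) over epochs gives
$$\sum_th_t(z_t-u)\lesssim r\Big(\sum_t(h_t-h_{t-1})^2\Big)^{1/2}+J^2|u|\Omega,$$
where $r$ is now the final radius. Summing over coordinates and applying the Cauchy–Schwarz inequality gives the first assertion.

*Step 4: the radii.* Suppose that coordinate $i$ is saturated in a window. At the start of the window, $|p_i|\le\theta r_i$. Since $(1-8/\ell)^{\ell/2}\le\exp(-4)$, we have $|p_{t,i}|\ge\theta r_i/3$ throughout its second half. The doublings at the end of the window therefore add at most $27\theta^{-2}\|p_t\|^2$ to $\|r\|^2$, for each $t$ in that half. Averaging over these $t$ and summing over windows gives the second assertion. ∎

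*Proof of Proposition 2.2.* Write $\varphi=f-\hat f$, and define
$$B_1=\sum_tB_f(x_{t-1},x_t),\qquad B_2=\sum_t\frac1\ell\sum_{t':\,k(t')=k(t)-1}B_f(x_{t'},x_t),$$
$$B_3=\sum_tB_\Psi(p_{t-1},p_t),\qquad E=\sum_t\Psi(p_t).$$

The point $x_t$ is a convex combination of $z_t$, with weight $16/\ell^2$, and earlier points $x_{t'}$, with weights that we call $c_{t,t'}$. Taking the inner product of this identity with $g_t$ and using convexity at $\hat x$ gives
$$\varphi(x_t)\le\frac{16}{\ell^2}\langle g_t,z_t-\hat x\rangle+\sum_{t'}c_{t,t'}\big(\varphi(x_{t'})-B_f(x_{t'},x_t)\big).$$
We sum over $t$. Each $x_{t'}$ with $t'\ge1$ receives total weight at most $1-16/\ell^2$, and the starting point receives at most $2$. Since $\varphi(0)\le4\Delta$,
$$\sum_t\varphi(x_t)+\frac{\ell^2}{32}B_1+\frac\ell{16}B_2\le\frac{\ell^2\Delta}2+\sum_t\langle g_t,z_t-\hat x\rangle .$$
The same argument for $\Psi$ and $p_t$, with $\theta\hat x$ in place of $\hat x$, gives
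$$E+\frac\ell{16}B_3\le\sum_t\langle q_t,z_t-\hat x\rangle .$$
Let $Z=\ell^2\Delta+\frac{\ell^2}{32}B_1+\frac\ell{16}(B_2+B_3)+E$. Adding the two inequalities yields
$$\sum_t\varphi(x_t)+Z\le\tfrac32\ell^2\Delta+\sum_t\langle h_t,z_t-\hat x\rangle.\tag{2.3}$$

Write $Z=\zeta\ell^2\Delta$ with $\zeta\ge1$. Then $B_1\lesssim\zeta\Delta$, $B_2+B_3\lesssim\zeta\ell\Delta$ and $E\le\zeta\ell^2\Delta$. Lemma 2.3(a), with $e=\ell^{-2}$ and then with $e=\ell^{-1}$ and Jensen's inequality, gives
$$\sum_t\|g_t-g_{t-1}\|_*^2\lesssim\zeta G^2\ell^{2-2\omega},\qquad \sum_t\|g_t-\bar g_{k(t)-1}\|_*^2\lesssim\zeta G^2\ell^{2-\omega}.$$
Comparing with $\hat x$ and taking $e=1$ gives $\|g_0\|_*^2\lesssim G^2$. Now apply Lemma 2.3(b), first with $e=\ell^{-1}$ and then with $e=1$ and $p'=0$. Since $\theta^2\le\ell^{-\omega}$,
$$\sum_t\|q_t-q_{t-1}\|_*^2\lesssim J\zeta G^2\ell^{2-2\omega},\qquad \sum_t\|q_t\|_*^2\lesssim J\zeta G^2\ell^{2-\omega}.$$
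Together with Lemmas 2.3(c) and 2.4, these bounds show that
$$\mathcal V\lesssim J\zeta G^2\ell^{2-2\omega},\qquad \mathcal W\lesssim J\zeta G^2\ell^{3-\omega},\qquad \|r\|^2\lesssim\zeta R^2\ell^{1+\omega}.$$

Put $\rho=R/\Delta^{1/(1+\nu)}$, so that $RG=2\rho\Delta$. By Lemma 2.4,
$$\sum_t\langle h_t,z_t-\hat x\rangle\lesssim J^{5/2}\zeta RG\,\ell^{(3-\omega)/2}=2J^{5/2}\rho\,\ell^{-(1+\omega)/2}Z .$$
We have $\rho^{2/(1+\omega)}=(R^{1+\nu}/\Delta)^{2/(1+3\nu)}$. The hypothesis on $\ell$ therefore makes this sum at most $Z/2$. Now (2.3) and $Z\ge\ell^2\Delta$ give $\sum_t\varphi(x_t)\le\ell^2\Delta$. There are $\ell^2$ terms, so one of them is at most $\Delta$. ∎

### 2.3 The schedule and the proof of Theorem 1.1

Only three scalar parameters remain, and we search over them with a schedule criterion as in [1].

**Algorithm 2: the restart scheme.** For each $(i_1,i_2,i_3)\in\mathbb N^3$, run a separate instance with
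$$\ell=2^{i_1+3},\qquad\theta=2^{1-i_2},\qquad J=2^{i_3}.$$
An instance starts at $x_0$. For $k=0,1,\dots$, it applies $\Gamma$ to its current point with $\Delta_k=4^{-k-1}\epsilon_0$ and moves to the output. Execute the oracle calls of all instances in increasing order of $(i_1i_2i_3)^2m$, where $m$ is the number of the call within its instance. Keep the best point found.

*Proof of Theorem 1.1.* Consider a restart with $4\Delta_k>\varepsilon$ whose starting point $x^{(k)}$ has error at most $4\Delta_k$. Since $\eta\le\varepsilon$, condition (1.2) places the set $\{f\le f(x^{(k)})+\Delta_k\}$ within distance $9R_{\Delta_k}$ of $\hat x$. We may therefore take $R=18R_{\Delta_k}$ in Proposition 2.2. Then
$$\big(R^{1+\nu}/\Delta_k\big)^{2/(1+3\nu)}\lesssim K(\Delta_k)\lesssim K(\varepsilon),\qquad R_\varepsilon\le R\le18R_{\epsilon_0}.$$
Also $K(\varepsilon)\gtrsim1$. Indeed, by Lemma 2.1, the set $\{f\le\hat f+\varepsilon\}$ contains the ball of radius $\varepsilon^{1/(1+\nu)}$ about $\hat x$.

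Hence one instance, with $J\lesssim\log\Lambda$ and $\ell\lesssim J^5K(\varepsilon)$, satisfies the hypotheses of Proposition 2.2 at all such restarts. By induction, it reaches error $\varepsilon$ after $m\lesssim J\ell^2\log(2\epsilon_0/\varepsilon)$ calls. By that time, all instances together have made at most $(\pi^2/6)^3(i_1i_2i_3)^2m$ calls. Each index is $O(\log(\Lambda+K(\varepsilon)))$, and the theorem follows. ∎

## 3 The lower bound

The hard function has $N$ blocks of coordinates, which are discovered one after another. To pass a block, a method must move far along its coordinates of small weight. These are mixed with $N$ groups of coordinates of large weight, which look the same. Each query identifies at most one group, so $N^2$ queries are needed.

In this section, $C_N$ denotes quantities bounded by a fixed polynomial in $N$, independently of the parameters $\delta$ and $m$ below.

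### 3.1 The hidden structure

Let $\delta\in(0,1)$ and $m=\lceil720N^4/\delta^2\rceil$. Split $n=2N^2m$ coordinates into fixed blocks $I_1,\dots,I_N$ of size $2Nm$. Independently and uniformly at random:

- choose a sign $\varsigma_i$ for each coordinate;
- partition each $I_t$ into a set $A_t$ of size $Nm$ and groups $B_{t,1},\dots,B_{t,N}$ of size $m$.

Writing $\varsigma_S$ for the vector of signs restricted to $S$, put
$$a_t=\frac{\varsigma_{A_t}}{\sqrt{Nm}},\qquad b_{t,k}=\frac{N\varsigma_{B_{t,k}}}{\sqrt{Nm}},\qquad v_t=\frac{\varsigma_{I_t}}{\sqrt{Nm}}=a_t+\frac1N\sum_kb_{t,k}.$$
Thus $\|a_t\|_2^2=1$, $\|b_{t,k}\|_2^2=N$ and $\|v_t\|_2^2=2$.

Let $r=N^{-\omega/2}\le1$, so that $r^{1+\nu}=N^{-\nu}$. The weights are $1$ on the sets $A_t$ and $\sqrt N/r$ on the groups. The minimizer will be $\hat x=\sum_ta_t$, which has $\|\hat x\|=\sqrt N$.

Let $\mathcal D_{t,j}$ consist of the signs in blocks $1,\dots,t$, the partitions of blocks $1,\dots,t-1$, and the groups $B_{t,1},\dots,B_{t,j}$. Set
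$$s(x)=(1+\|x\|_2^2)^{1/2},\qquad\tau(x)=\delta s(x).$$
We call $x$ *$(t,j)$-typical* if the numbers
$$\langle a_t-b_{t,k},x\rangle\quad(k\ge j),\qquad \langle a_{t'},x\rangle\ \text{ and }\ \langle b_{t',k},x\rangle\quad(t'>t,\ 1\le k\le N)$$
all have absolute value less than $\tau(x)/3$. This is an open condition.

**Lemma 3.1.** *Suppose that, near every $(t,j)$-typical point, $f$ coincides with a function determined by $\mathcal D_{t,j}$. Then, for any algorithm, the following holds with probability at least $9/10$. For all $t$ and $j$, query number $(t-1)N+j$ is $(t,j)$-typical.*

*Proof.* Fix the random bits of the algorithm. Consider a modified run in which query $(t-1)N+j$ is always answered using the function determined by $\mathcal D_{t,j}$. The two runs agree up to and including the first atypical query. In the modified run, that query $x$ with number $(t-1)N+j$ is determined by $\mathcal D_{t,j-1}$. We condition on these data.

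At least $Nm$ coordinates of $I_t$ are unassigned. Each of $\langle a_t,x\rangle$ and $\langle b_{t,k},x\rangle$, for $k\ge j$, equals $\sqrt{Nm}$ times a sample mean of $\varsigma_ix_i$. The sample consists of at least $m$ unassigned coordinates, drawn without replacement. These variables therefore have a common mean and variance at most $\|x\|_2^2/m$.

For $t'>t$, the signs are independent of the data. So $\langle a_{t'},x\rangle$ and $\langle b_{t',k},x\rangle$ have second moment at most $\|x\|_2^2/m$.

By Chebyshev's inequality, each typicality condition fails with probability at most $36/(m\delta^2)$. There are at most $2N^4$ conditions in total. ∎

Put $y_{t,k}=\langle b_{t,k},x\rangle-k\tau$ and $y_{t,0}=0$. At a $(t,j)$-typical point, with $\tau=\tau(x)$ and $Y=\max\{0,\max_k\langle b_{t,k},x\rangle\}$, the definition gives
$$\langle a_t,x\rangle\le Y+\tau,\qquad\langle v_t,x\rangle\le2Y+\tau,\qquad y_{t,k}<y_{t,j}\quad(k>j),\tag{3.1}$$
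$$\langle a_{t'},x\rangle<\tau,\qquad|\langle v_{t'},x\rangle|<\tau,\qquad y_{t',k}<0\quad(t'>t,\ k\ge1).\tag{3.2}$$

### 3.2 The hard function

We first treat $\tau$ as a free variable. Define the smoothed maximum
$$\operatorname{smax}_\gamma(z)=\max_\pi\Big\{\langle\pi,z\rangle+\tfrac\gamma2(1-\|\pi\|_2^2)\Big\},$$
where $\pi$ ranges over probability vectors. It is convex and nondecreasing, and lies between $\max z$ and $\max z+\gamma/2$. Its gradient is the optimal $\pi$, which is $1/\gamma$-Lipschitz in $z$. This $\pi$ has the form $(z-\xi\mathbf 1)_+/\gamma$ with $\xi\ge\max z-\gamma$. Hence entries that are at least $\gamma$ below the maximum can be deleted without changing the value.

**The chain.** With $\gamma=1/(20N)$, define
$$S_t=\operatorname{smax}_{\gamma/N}\big((y_{t,k}-k\gamma/N)_{k=0}^N\big),\qquad u_t=1-\langle v_t,x\rangle+2S_t-t(3\gamma+4N\tau),$$
$$\mathcal C(x,\tau)=\operatorname{smax}_\gamma(0,u_1,\dots,u_N).$$

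**The growth term.** The function must grow in the weighted norm without disclosing the weights. Let $e_k=(1+1/N)^{N+1-k}\in[1,3)$, and define the *lock* $\psi_t\ge0$ by
$$\psi_t^2=\min_{\xi\ge0}\Big\{\xi^2+N\sum_{k=1}^N(e_ky_{t,k}-\xi)_+^2\Big\}.\tag{3.3}$$
With $\mu=r^2/(200N)$, let $Q(x,\tau)$ be the minimum over $\lambda,d\in\mathbb R^N_+$ of
$$\begin{aligned}\Phi={}&\Big\|x-\sum_t\lambda_ta_t\Big\|_2^2+\mu\|\lambda\|_2^2+\mu\sum_t\Big(\lambda_t+\frac{6N\tau}\mu\Big)^2\\&+2\sum_t\Big[(\lambda_t+d_t-\langle v_t,x\rangle-\tau)_+^2+(3\psi_t-d_t)_+^2\Big].\end{aligned}$$
Set $U=(Q/r^2)^{(1+\nu)/2}$. Both $\psi_t$ and $\sqrt Q$ are partial minima of Euclidean norms of vectors whose entries are affine, or convex and nonnegative. Hence $\psi_t$, $\sqrt Q$ and $U$ are convex in $(x,\tau)$.

Finally, define
$$f_0(x)=\mathcal C(x,\tau(x))+U(x,\tau(x))+D\delta\,s(x)^{1+\nu},$$
where $D\ge7N^2$ is a sufficiently large quantity of type $C_N$.

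**Lemma 3.2.** *At a $(t,j)$-typical point, $f_0\ge3/4$. Near such a point, $f_0$ coincides with a function determined by $\mathcal D_{t,j}$.*

*Proof.* Since typicality is an open condition, it suffices to express the value of $f_0$ at typical points in terms of $\mathcal D_{t,j}$.

*The chain.* By (3.1), the entries with $k>j$ can be deleted from $S_t$. Moreover $S_t\ge Y-N\tau-\gamma$, so
$$u_t\ge1-3N\tau-2\gamma-t(3\gamma+4N\tau).$$
For $t'>t$, (3.2) gives $S_{t'}=0$ and
$$u_{t'}<1+\tau-t'(3\gamma+4N\tau)\le u_t-\gamma .$$
These entries can be deleted from $\mathcal C$, and what remains is determined by $\mathcal D_{t,j}$. Also $\mathcal C\ge u_t\ge3/4-7N^2\tau$. Since $D\ge7N^2$, we obtain $f_0\ge3/4$.

*The locks.* The minimizer in (3.3) satisfies $\xi=N\sum_k(e_ky_{t,k}-\xi)_+$. Hence $\xi\ge e_ky_{t,k}/(1+1/N)$ for each $k$, and in particular $\psi_t\ge Y-N\tau$.

The same bound on $\xi$ holds, for $k\le j$, if the sum in (3.3) is truncated at $j$. By (3.1), for $k>j$ we have
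$$e_ky_{t,k}\le\max\{0,\ e_jy_{t,j}/(1+1/N)\}.$$
The omitted terms therefore vanish at the minimizer of the truncated problem, so truncation does not change $\psi_t$. For $t'>t$, (3.2) gives $\psi_{t'}=0$.

*The variables $\lambda$.* For $z\ge0$,
$$\min_{d\ge0}\big[(y+d)_+^2+(z-d)_+^2\big]=\tfrac12(y+z)_+^2+\tfrac12(y-z)_+^2 .$$
The derivative of this expression in $y$ is at least $(y+z)_+$. After minimizing over $d$, the function $\Phi$ is a sum of convex functions of the individual $\lambda_{t'}$. Its derivative in $\lambda_{t'}$ at zero is at least
$$-2\langle a_{t'},x\rangle+12N\tau+2\big(3\psi_{t'}-\langle v_{t'},x\rangle-\tau\big)_+ .$$
For $t'>t$, this is nonnegative by (3.2). For $t'=t$, it is nonnegative because (3.1) gives
$$3\psi_t-\langle v_t,x\rangle-\tau\ge Y-(3N+2)\tau\ge\langle a_t,x\rangle-6N\tau .$$
Thus $\lambda_{t'}=0$ is optimal for all $t'\ge t$. By (3.2), the bracketed terms of $\Phi$ with $t'>t$ then vanish at $d_{t'}=0$. What remains is determined by $\mathcal D_{t,j}$. ∎

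The next lemma is proved in Appendix A.3.

**Lemma 3.3.** *If $\delta=1/C_N$ is sufficiently small, then:*

(a) *$f_0$ is convex and differentiable, and $B_{f_0}(x,x')\lesssim N^\nu\|x-x'\|^{1+\nu}$;*

(b) *$f_0(x)\ge\frac1{400}(\|x\|/\sqrt N)^{1+\nu}$, $f_0(\hat x)\le1/8$ and $f_0(0)\le5/4$;*

(c) *if $\nu=1$, then $f_0-\|\cdot\|^2/(400N)$ is convex.*

### 3.3 The proof of Theorem 1.2

To make the sharpness exact, define
$$f_1(x)=\frac14+\frac1{4000}\Big(\frac{\|x-\hat x\|}{\sqrt N}\Big)^{1+\nu},\qquad f=\operatorname{smax}_{1/8}(f_0,f_1).$$
By Lemma 3.3(b), $f_1\le1/4+f_0/5+1/2000$. Hence $f=f_0$ wherever $f_0\ge1/2$. Also $f\ge f_1$ and $f(\hat x)=1/4$. Thus $\hat x$ is the minimizer, and
$$f(x)-\hat f\ge\frac1{4000}\Big(\frac{\|x-\hat x\|}{\sqrt N}\Big)^{1+\nu}.\tag{3.4}$$
The origin is $(1,1)$-typical, so $f(0)=f_0(0)$ and $f(0)-\hat f\le1$.

*Smoothness.* By Lemmas 2.1 and 3.3, $\nabla f_0$ is $\nu$-Hölder with constant $O(N^\nu)$. The same is true of $\nabla f_1$. We have $\nabla f=\pi\nabla f_0+(1-\pi)\nabla f_1$, where $\pi\in[0,1]$ is a $4$-Lipschitz function of $f_0-f_1$.

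Consider the convex set $S=\{f_0\le1/2\}$. On $S$, both gradients have dual norm $O(1/r)$. For $f_1$, this follows from $\|x\|\lesssim\sqrt N$. For $f_0$, it follows by applying Lemma 3.3(a) to a step of length $r$ and using $f_0\ge0$.

Over a distance $h$ in $S$, the weight $\pi$ therefore changes by $O(\min\{1,h/r\})=O((h/r)^\nu)$. Since $r^{-1-\nu}=N^\nu$, the gradient $\nabla f$ is $\nu$-Hölder on $S$ with constant $O(N^\nu)$. Outside $S$ we have $f=f_0$. Any segment splits into at most three pieces of these two kinds. Hence $\nabla f$ is $\nu$-Hölder everywhere, with constant $C_0N^\nu$ for an absolute constant $C_0$.

*Hardness.* Treat the output of the algorithm as its last query. If it makes fewer than $N^2$ oracle calls, Lemmas 3.1 and 3.2 show that its output has error at least $1/2$ with probability at least $9/10$. By averaging, this holds for some fixed signs and partitions.

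*Scaling.* Let $\tilde f(x)=4\varepsilon f(x/b)$, where $b^{1+\nu}=4C_0\varepsilon N^\nu$. Then $\tilde f$ satisfies (1.1). Its initial error is at most $4\varepsilon$, and the error of the output is at least $2\varepsilon$. If $x$ has error $\Delta$, then (3.4) gives
$$\|x-b\hat x\|^{1+\nu}\le C_1N^{(1+3\nu)/2}\Delta,\qquad C_1=4000C_0 .$$
Choose $N=\lfloor cK\rfloor$, with $c$ so small that
$$8C_1N^{(1+3\nu)/2}\le K^{(1+3\nu)/2}=R_\varepsilon^{1+\nu}/\varepsilon .$$
Since $\beta\ge1+\nu$, for $\Delta\le8\varepsilon$ we obtain
$$\|x-b\hat x\|\le R_\varepsilon\Big(\frac\Delta{8\varepsilon}\Big)^{1/(1+\nu)}\le R_\varepsilon\Big(\frac\Delta{8\varepsilon}\Big)^{1/\beta}\le\Big(\frac\Delta\alpha\Big)^{1/\beta}.$$
This is (1.2) with $\eta=0$. When $\beta=1+\nu$, the restriction on $\Delta$ is not needed.

Suppose that $\nu=1$ and $\beta=2$. Adding a constant to both arguments of $\operatorname{smax}$ adds it to the value. By Lemma 3.3(c), $f-\|\cdot\|^2/(4000N)$ is therefore convex. So $\tilde f-\|\cdot\|^2/(C_1N^2)$ is convex, and $1/(C_1N^2)\ge K^{-2}=\alpha$.

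Finally, $n$ is polynomial in $N$, and the weights lie in $[1,N]$. ∎

**Remark 3.4 (sharpness cannot be dropped).** Take $\nu=0$, use only the first block, and let
$$f(x)=\max\Big\{\tfrac12,\ 1-\langle v_1,x\rangle+2\max_{0\le k\le N}y_{1,k}+3N\tau\Big\},\qquad\tau=\tau(x).$$
Each piece contains $\tau(x)$ with a nonnegative coefficient, so $f$ is convex. For small $\delta$, it is $4$-Lipschitz in $\|\cdot\|$ and is minimized at the unit vector $a_1$. By (3.1), it is at least $1$ at $(1,j)$-typical points, and near them it is determined by $\mathcal D_{1,j}$. Suppose that the oracle's answer depends only on $f$ near the query. Then Lemma 3.1 shows that $N$ calls are needed to reach error below $1/2$, and $N$ is arbitrary.

## 4 Conclusion

The scalar constants in an approximate sharpness condition can be learned almost for free. An unknown diagonal metric can also be learned with no polynomial dependence on the dimension, but doing so squares the complexity. This is unavoidable for every smoothness exponent and every sharpness exponent.

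Several questions remain. The correct logarithmic factors are unknown, and Algorithm 2 has not been designed or tested for practical speed. We have not treated constraints, primal-dual methods, stochastic gradients or unbounded sets of minimizers. It would also be interesting to find the price of adapting to richer families of metrics, such as block diagonal ones.

## Appendix A. Miscellaneous proofs

### A.1 Proof of Lemma 2.1

The first assertion follows by integrating along the segment. For the second, let $\|h\|=1$ and $t>0$. Then
$$f(y)+\langle\nabla f(y),x+th-y\rangle\le f(x+th)\le f(x)+t\langle\nabla f(x),h\rangle+Mt^{1+\nu}.$$
Hence $\|\nabla f(x)-\nabla f(y)\|_*\le B_f(x,y)/t+Mt^\nu$. Take $t=(B_f(x,y)/M)^{1/(1+\nu)}$, or let $t\to0$ if $B_f(x,y)=0$. ∎

### A.2 Proof of Lemma 2.3

(a) Lemma 2.1 bounds the left side by $G^2(B_f/\Delta)^\omega$. Apply $t^\omega\le1+t$ with $t=B_f/(e\Delta)$.

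(b) Let $y=f(x)-f(0)$ and $y'=f(x')-f(0)$. Put $d=H'(y)-H'(y')$. Then
$$B_F(x,x')=B_H(y,y')+H'(y')B_f(x,x'),$$
$$\nabla F(x)-\nabla F(x')=H'(y')\big(\nabla f(x)-\nabla f(x')\big)+d\,\nabla f(x).$$
We have $(H')^2\le\min\{H',2H/\Delta\}$. By (a), the first term on the right therefore has squared dual norm
$$\lesssim G^2e^\omega\big(F(x')+B_F(x,x')/e\big)/\Delta .$$

For the second term, applying (a) with $x'=\hat x$ and $e=1$ gives $\|\nabla f(x)\|_*^2\lesssim G^2(1+y_+/\Delta)$. Since $H'$ is $1/\Delta$-Lipschitz, $B_H(y,y')\ge\Delta d^2/2$. If $y>\Delta$, then $0\le d\le1$ and
$$B_H(y,y')=B_H(\Delta,y')+(y-\Delta)d\ge\Delta d^2/2+(y-\Delta)d^2 .$$
In both cases $d^2(\Delta+y_+)\le4B_H(y,y')$. So the second term has squared dual norm $\lesssim G^2B_F(x,x')/\Delta$. As $e^{\omega-1}\ge1$, this proves (b) for $F$, without the factor $J$.

The bound is unchanged when $F$ is replaced by $4^jF(2^{-j}\cdot)$. Summing over $j$ with the Cauchy–Schwarz inequality gives (b).

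(c) If $\|p\|>R$, choose $0\le j<2J$ with $2^jR<\|p\|\le2^{j+1}R$. Then $f(2^{-j}p)>f(0)+\Delta$. Hence $\Psi(p)\ge4^j\Delta/2$, and $\|p\|^2\le8R^2\Psi(p)/\Delta$. ∎

### A.3 Proof of Lemma 3.3

*Convexity.* Let
$$\mathcal E(x,\sigma)=\mathcal C(x,\delta\sigma)+U(x,\delta\sigma)+D\delta\sigma^{1+\nu}.$$
This function is jointly convex, and $f_0(x)=\mathcal E(x,s(x))$. Both $\mathcal C$ and $\sqrt Q$ are $C_N$-Lipschitz in $(x,\tau)$ for the Euclidean norm, and $Q(0,0)=0$. For $D$ large enough, we therefore have
$$0\le\partial_\sigma\mathcal E\le C_N\delta\sigma^\nu\qquad\text{whenever }\sigma\ge s(x).\tag{A.1}$$
Thus $f_0(x)=\min_{\sigma\ge s(x)}\mathcal E(x,\sigma)$, which is convex.

*Parts (b) and (c).* Let $x_A$ and $x_B$ be the restrictions of $x$ to the sets $A_t$ and to the groups. As quadratic forms in $(x,\lambda)$,
$$\Big\|x-\sum_t\lambda_ta_t\Big\|_2^2+\mu\|\lambda\|_2^2\ge\|x_B\|_2^2+\frac\mu2\|x_A\|_2^2\ge\frac{r^2\|x\|^2}{400N}.$$
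Hence $Q/r^2-\|x\|^2/(400N)$ is nonnegative and jointly convex in $(x,\tau)$. Since $\mathcal C\ge0$, this gives the lower bound in (b). It also gives (c), through the formula for $f_0$ as a minimum over $\sigma$.

At $\tau=0$, we have $\mathcal C(\hat x,0)=0$, $\mathcal C(0,0)\le1$ and $Q(0,0)=0$. Choosing $\lambda=\mathbf 1$ and $d=0$ gives $Q(\hat x,0)\le r^2/100$, so $U(\hat x,0)\le1/10$. The terms involving $\delta$ change the values of $f_0$ at $\hat x$ and $0$ by at most $C_N\delta$. This proves (b).

*Smoothness.* By the *remainder* of a function we mean the error in its first-order expansion. For an increment $(h,\tau')$ of $(x,\tau)$, put $\mathsf h=\|h\|+C_N|\tau'|$. If this $C_N$ is large enough, then, in the Euclidean norm:

- the vector $(y_{t,k})_{t,k}$ changes by at most $r\mathsf h$;
- the other vectors of affine expressions in $\mathcal C$ and $\sqrt\Phi$ change by $O(\mathsf h)$.

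For an increment $z$, the remainder of $\operatorname{smax}_\gamma$ is at most
$$\min\{2\|z\|_2,\ \|z\|_2^2/(2\gamma)\}\le2\gamma^{-\nu}\|z\|_2^{1+\nu}.$$
So each $S_t$ has remainder $O(N^{2\nu}(r\mathsf h)^{1+\nu})=O(N^\nu\mathsf h^{1+\nu})$. The vector $(u_t)_t$ changes by $O(\mathsf h)$, and the gradient of the outer $\operatorname{smax}$ is a probability vector. Hence $\mathcal C$ also has remainder $O(N^\nu\mathsf h^{1+\nu})$.

We turn to $Q$, at a point with $\tau>0$. Put $\varrho=\sqrt Q>0$, and fix minimizing variables $\lambda,d$ at this point. The remainder of $Q$ is at most that of $\Phi$. The terms of $\Phi$ that do not contain a lock have total remainder $O(\mathsf h^2)$. The rest is $\Phi_2=2\sum_t(3\psi_t-d_t)_+^2$, which we bound in two ways.

First, regard $\psi_t$ as a function of $z=(e_ky_{t,k})_k$. By (3.3), $\psi_t^2-N\|z\|_2^2$ is a minimum of concave functions, so it is concave. Also, $9\psi_t^2-(3\psi_t-d_t)_+^2$ is a convex nondecreasing function of $\psi_t$, so it is convex in $z$. Therefore $\Phi_2$ has remainder $O(Nr^2\mathsf h^2)$.

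Second, $\psi_t$ is sublinear in $z$ and at most $\|z\|_2$, so it is $1$-Lipschitz. Thus $\sqrt{\Phi_2}$ changes by $O(r\mathsf h)$, and $\Phi_2$ has remainder $O(r\varrho\mathsf h+\mathsf h^2)$.

The first bound shows that the convex function $Q$ is differentiable. Combining the two bounds and using $N^\nu r^{1+\nu}=1$, its remainder is
$$\lesssim\mathsf h^2+\min\{Nr^2\mathsf h^2,\ r\varrho\mathsf h\}\le\mathsf h^2+\varrho^{1-\nu}\mathsf h^{1+\nu}.$$
If $\mathsf h\le\varrho$, concavity of $t\mapsto t^{(1+\nu)/2}$ shows that $Q^{(1+\nu)/2}$ has remainder $O(\mathsf h^{1+\nu})$. If $\mathsf h>\varrho$, the same bound holds because $\sqrt Q$ changes by $O(\mathsf h)$. Multiplying by $r^{-1-\nu}=N^\nu$, we find that $U$ has remainder $O(N^\nu\mathsf h^{1+\nu})$.

It remains to substitute $\sigma=s(x)$. The function $s$ changes by at most $\|h\|_2\le\|h\|$, so $\mathsf h\le2\|h\|$ for small $\delta$. Its remainder is at most
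$$\min\{2\|h\|,\ \|h\|^2/s(x)\}\le2s(x)^{-\nu}\|h\|^{1+\nu}.$$
By (A.1), this contributes at most $C_N\delta\|h\|^{1+\nu}$ to the remainder of $f_0$. The same bound holds for the remainder of $D\delta\sigma^{1+\nu}$. Part (a) follows when $\delta$ is small. ∎
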